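\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The throughput of many carousels]{A higher-order Lindley-type equation\\ and the throughput of many carousels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One picker serves $N$ carousels in cyclic order. The waiting times satisfy a Lindley-type recursion of order $N-1$, for which explicit results with randomly located items have been confined to $N=2$. We give a closed formula for the throughput with relative error $O(N^{-2/3})$. The bound is uniform in the load and over all pick-time distributions with bounded normalised third moment, and the exponent $2/3$ is the best possible. The formula shows how far the insensitivity to the pick-time distribution, observed numerically for two carousels, extends: it holds when the spare capacity of the picker is of larger order than $N^{-1/3}$, and fails closer to saturation. It also yields a square-root rule for the number of carousels that one picker should operate.
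\end{abstract}

\maketitle

\section{Introduction}

This paper studies the throughput of a picker who serves an arbitrary number $N$ of carousels in cyclic order. Take the duration of a full rotation as the unit of time, let the items be uniformly located, and let the pick time have mean $m$ and variance $\sigma^2$. Write $C$ for the mean time that the picker needs for one round, so that the throughput is $N/C$. Our main result, Theorem~\ref{th:main}, is that
\begin{equation}\label{intro}
C\approx\e[\,S\mid S>1\,]-\sqrt{\frac{(1-Nm)^+}{N}},
\end{equation}
where $S$ is normal with mean $Nm$ and variance $N\sigma^2$. The relative error is at most a constant times $N^{-2/3}$, whatever the value of $m$, and the constant involves the pick-time distribution only through its normalised third moment. The exponent cannot be improved. The first term in \eqref{intro} accounts for the randomness of the pick times and the second for that of the rotation times.

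A carousel is a closed loop of shelves that turns until a requested item faces the picker. Nothing can be picked from it while it turns, so a picker is usually given several carousels and works at one while the others rotate. With too few carousels the picker stands idle, and with too many the carousels do. Choosing their number requires the throughput as a function of $N$.

Most of what is known concerns $N=2$. Park {\it et al.}\ \cite{park} found the throughput for deterministic and for exponential pick times. Vlasiou, Adan and Wessels \cite{vaw} solved the Lindley-type equation of this model for phase-type pick times, and observed numerically that the throughput depends little on the pick-time distribution beyond its mean. Other distributions were treated in \cite{va,vlasiou}, and a multiplicative generalisation in \cite{blmp}. All these analyses use that the state of the system is a single number. In their survey, Litvak and Vlasiou \cite{lv} put forward the case of more than two carousels as a problem for further research, and ask how many carousels a picker should operate if both the utilisation of the picker and the throughput per carousel are to be high. The closest earlier work is that of Dorsman {\it et al.}\ \cite{dpv}, who consider $N$ stations with preparation times. They study the existence and the tail of the limiting waiting time, and for exponential preparation times they reduce the model to a finite Markov chain whose size grows exponentially in $N$. We know of no earlier formula for the throughput with $N>2$ and bounded random rotation times.

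Our approach is to view the recursion as a last-passage problem, as is usual for max-plus systems \cite{bcoq}, and to compare it with two cases that can be solved for every $N$. One of these is Erlang's loss model in disguise; its normal approximation is classical \cite{jagerman}, as are square-root rules for Markovian queues \cite{hw}. The other is a periodic version of a first-passage model solved in the plane by O'Connell, following Sepp\"al\"ainen; see Martin \cite{martin}. Its equilibrium is of the factorised type known from mass transport models \cite{emz}. We also borrow two techniques from last-passage percolation: strong approximation as a way to change the weight distribution \cite{gw,bm}, and independent forward and backward stationary profiles as a way to control optimal paths \cite{bbs}. The main work lies in combining the two sources of randomness with an error of the right order.

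Section~\ref{s:model} describes the model and its last-passage form. Sections~\ref{s:exp} and~\ref{s:det} deal with exponential and deterministic pick times. Section~\ref{s:general} proves \eqref{intro} for general pick times and shows that the error term is sharp. Section~\ref{s:number} draws the consequences for insensitivity and for the number of carousels, and Section~\ref{s:conclusion} lists what remains open.

\section{The model}\label{s:model}

There are $N\geqslant2$ identical carousels, each with an unlimited backlog of single-item orders. The picker visits them in a fixed cyclic order and takes one item per visit. As soon as a pick ends, that carousel starts turning towards its next item. Let $R_n$ and $P_n$ be the rotation time and the pick time of the $n$th item, and let $D_n$ be the time at which its pick ends. Then
\begin{equation}\label{D}
D_n=\max\{D_{n-1},\,D_{n-N}+R_n\}+P_n ,
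\end{equation}
and the waiting time $W_n=D_n-D_{n-1}-P_n$ of the picker satisfies
\begin{equation}\label{W}
W_n=\Bigl(R_n-\sum_{j=1}^{N-1}(P_{n-j}+W_{n-j})\Bigr)^+ .
\end{equation}
For $N=2$ this is the recursion of \cite{vaw}.

The sequences $\{R_n\}$ and $\{P_n\}$, indexed by all integers, are i.i.d.\ and mutually independent. The rotation times lie in $[0,1]$, and we assume that $U=1-R$ satisfies
\begin{equation}\label{ass}
\p[U\leqslant x]=ax+O(x^2)\quad\text{as }x\downarrow0,\qquad\text{for some }a>0.
\end{equation}
Uniformly located items give $a=1$. Any Lipschitz density for $R$ that is positive at $1$ is also allowed. The pick times are nonnegative, with mean $m>0$, variance $\sigma^2$ and
\[
\gamma=\frac{\e[P^3]^{1/3}}{m}<\infty .
\]
Note that $\gamma\geqslant1$ and $\sigma\leqslant\gamma m$. We call $\rho=Nm$ the load. Throughout, $K$ denotes a positive constant that may change from line to line and, unless stated otherwise, depends only on the distribution of $R$.

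The cycle time is $C=\lim_n ND_n/n$, and the throughput is $\tau=N/C$. Two solutions of \eqref{D} with the same input never differ by more than the largest difference of their initial values, so $C$ does not depend on the initial state. From \eqref{D} we also see that
\begin{equation}\label{trivial}
C\geqslant\max\{\rho,\e[R]\}.
\end{equation}

Start with $W_n=0$ for $n\leqslant0$ and put $M_n=W_1+\dots+W_n$. Then \eqref{W} becomes
\[
M_n=\max\{M_{n-1},\,M_{n-N}+X_n\},\qquad X_n=R_n-\sum_{j=1}^{N-1}P_{n-j}.
\]
Call a set of integers \emph{$k$-separated} if any two of its elements are at least $k$ apart. By induction, $M_n$ is the maximum of $\sum_{i\in I}X_i$ over all $N$-separated sets $I\subset\{1,\dots,n\}$, the empty set included.

We shall need to vary each ingredient of this optimisation problem. For an integer $k\geqslant2$, a real number $L$, and independent integrable i.i.d.\ sequences $Y$ (centred) and $U$ (nonnegative), define
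\begin{equation}\label{w}
w(k,L,Y,U)=\lim_{T\to\infty}\frac1T\,\e\Bigl[\max_I\sum_{i\in I}\Bigl(L-U_i-\sum_{j=1}^{k-1}Y_{i-j}\Bigr)\Bigr],
\end{equation}
where $I$ runs through the $k$-separated subsets of $\{1,\dots,T\}$. We refer to the $i$th summand as the \emph{weight} of $i$. The maximum is subadditive in the interval, so by Kingman's theorem the limit exists and also holds almost surely. In particular $C$ exists, and
\begin{equation}\label{Cw}
C=\rho+Nw(N,L,Y,U),\qquad L=1-(N-1)m,\quad Y=P-m,\quad U=1-R.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $w(k,L,0,U)\leqslant w(k,L,Y,U)\leqslant w(k,L,Y,0)$ and
\[
w(k,L_1+L_2,Y,U)\leqslant w(k,L_1,Y,0)+w(k,L_2,0,U).
\]
\end{lemma}
\begin{proof}
The set that is optimal for $Y=0$ depends on $U$ only, so the $Y_i$ contribute zero to its expected weight. This gives the first inequality. The second holds because $U\geqslant0$, and the third because the maximum of a sum is at most the sum of the maxima.
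\end{proof}

Finally, let $\psi(x)=\varphi(x)/(1-\Phi(x))$ be the hazard rate of a standard normal variable $Z$. For $s>0$ put
\begin{equation}\label{Psi}
\Psi(L,s)=\e[sZ\mid sZ>L]=s\,\psi(L/s)=\Bigl(\int_0^\infty e^{-Lu-s^2u^2/2}\,du\Bigr)^{-1},
\end{equation}
and let $\Psi(L,0)=L^+$. It is known that $\psi'$ increases strictly from $0$ to $1$ \cite{sampford}, and that $x<\psi(x)<x+1/x$ for $x>0$. Hence $\partial_s\Psi=\psi(x)-x\psi'(x)$, with $x=L/s$, is positive, increases for $x<0$, and has its maximum $\sqrt{2/\pi}$ at $x=0$. It follows that $\Psi$ is nondecreasing and $1$-Lipschitz in each variable, and that
\begin{equation}\label{Psibounds}
L^+\leqslant\Psi(L,s)\leqslant L^++s,\qquad\text{and}\qquad\Psi(L,s)\leqslant L+s^2/L\quad\text{for }L>0.
\end{equation}

\section{Exponential pick times}\label{s:exp}

In this section $Y_n=\sigma(\xi_n-1)$, where $\sigma>0$ and the $\xi_n$ are independent exponential variables with mean $1$. We first take the rotation time to be constant. For real $r$ consider
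\begin{equation}\label{Dexp}
D_n=\max\{D_{n-1},\,D_{n-k}+r\}+\xi_n ,
\end{equation}
and call the differences $D_n-D_{n-1}$ \emph{gaps}. Let $\nu$ be the law of $k$ independent exponential variables with mean $1$, conditioned on their sum exceeding $r$.

If the previous $k-1$ gaps add up to $v$, the next gap is $(r-v)^++\xi_n$. By lack of memory, this has the conditional law of the last coordinate of $\nu$ given the other coordinates. Since $\nu$ is exchangeable, we conclude the following: if the $k-1$ initial gaps are distributed as $k-1$ coordinates of $\nu$, then any $k$ consecutive gaps have law $\nu$. Computing the mean gap gives the first part of the next theorem, which is a form of Erlang's formula.

\begin{theorem}\label{th:erlang}
Let $G_k=\xi_1+\dots+\xi_k$ and $r=k-1+L/\sigma$. For all $k\geqslant2$ and all real $L$,
\[
kw(k,L,Y,0)=\sigma\bigl(\e[G_k\mid G_k>r]-k\bigr),\qquad
\bigl|kw(k,L,Y,0)-\Psi(L,\sigma\sqrt k)\bigr|\leqslant K\sigma .
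\]
\end{theorem}
\begin{proof}
The weight of $i$ is $\sigma(r-\sum_{j=1}^{k-1}\xi_{i-j})$. As in Section~\ref{s:model}, the solution of \eqref{Dexp} therefore grows at rate $1+w(k,L,Y,0)/\sigma$. This rate is the stationary mean gap, which proves the identity.

Put $\mu=\e[G_k\mid G_k>r]-k$. Since $\sigma\Psi(r-k,\sqrt k)=\Psi(L-\sigma,\sigma\sqrt k)$, it remains to show that $|\mu-\Psi(r-k,\sqrt k)|\leqslant K$. For $r\leqslant0$ we have $\mu=0$ and $\Psi(r-k,\sqrt k)\leqslant\sqrt k\,\psi(-\sqrt k)\leqslant K$. For $r>0$, the density $f$ of $G_k$ satisfies $(xf(x))'=(k-x)f(x)$, so $\mu=rf(r)/\p[G_k>r]$ and
\[
\frac1\mu=\int_0^\infty(1+u)^{k-1}e^{-ru}\,du=\int_0^\infty e^{kv-r(e^v-1)}\,dv .
\]
Use $\log(1+u)\geqslant u-u^2/2$ in the first integral and $e^v-1\geqslant v+v^2/2$ in the second. By \eqref{Psi},
\[
\Psi(r-k,\sqrt r)\leqslant\mu\leqslant\Psi(r-k+1,\sqrt{k-1})\leqslant\Psi(r-k,\sqrt k)+1 .
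\]
This suffices if $r\geqslant k$. If $0<r<k$, put $x=(r-k)/\sqrt k$. Then $\sqrt k-\sqrt r\leqslant|x|$, and
\[
\Psi(r-k,\sqrt k)-\Psi(r-k,\sqrt r)\leqslant|x|\bigl(\psi(x)-x\psi'(x)\bigr)\leqslant K,
\]
because $\psi$ and $\psi'$ have Gaussian decay at $-\infty$.
\end{proof}

Random rotation times destroy this solution. To bound their effect we need two estimates. The first says that up to $k/2$ stationary gaps may be treated as independent.

\begin{lemma}\label{lem:density}
Let $\theta=\max\{1,r/k\}$ and $h\leqslant k/2$. The law of $h$ coordinates of $\nu$ is at most $K$ times the law of $h$ independent exponential variables with mean $\theta$.
\end{lemma}
\begin{proof}
Put $\delta=1-1/\theta$ and $g(u)=e^{-\delta(u-r)}\mathbf 1_{\{u>r\}}$. Let $G$ and $G'$ be sums of $k$ and of $k-h$ independent exponential variables with mean $\theta$. At a point whose $h$ coordinates add up to $u$, the ratio of the two densities is $\e[g(u+G')]/\e[g(G)]$.

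If $r\leqslant k$, the numerator is at most $1$ and the denominator is at least $\p[G_k>k]\geqslant1/K$. If $r>k$, then $\e[G]=r$. Put $b=\theta\sqrt k$. By Stirling's formula the density of $G'$ is at most $K/b$ everywhere, and that of $G$ is at least $1/(Kb)$ on $[r,r+b]$. So the numerator is at most $K\min\{1,1/(\delta b)\}$, and the denominator is at least $(1-e^{-\delta b})/(K\delta b)$. Their ratio is bounded.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $V_0=0,V_1,\dots$ be a random walk with steps distributed as $\theta(\xi_1-\xi_2)$. For $y\geqslant0$ and $h\geqslant0$,
\[
\p\Bigl[\max_{j\leqslant h}V_j\leqslant y\Bigr]\leqslant\frac{2(1+y/\theta)}{\sqrt{h+1}} .
\]
\end{lemma}
\begin{proof}
Let $T_y$ be the first time that the walk exceeds $y$. The ladder heights are exponential with mean $\theta$, so on average $1+y/\theta$ ladder epochs are needed to exceed $y$. Wald's identity gives
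\[
(h+1)\p[T_y>h]\leqslant\e[\min\{T_y,h+1\}]\leqslant(1+y/\theta)\sum_{j=0}^h\p[T_0>j].
\]
By Sparre Andersen's theorem \cite[Section XII.7]{feller}, $\p[T_0>j]=\binom{2j}{j}4^{-j}\leqslant(j+1)^{-1/2}$.
\end{proof}

The idea is now to optimise with the slightly larger separation $N+\ell$ and with $U=0$. Each selected point can then be moved to the best of $\ell$ neighbouring positions, where $U$ is small. The move changes the weight by about $\sigma\sqrt\ell$. The difficulty is that the selected points depend on $Y$, so that we must rule out a bias towards places where $Y$ oscillates strongly.

\begin{theorem}\label{th:shift}
There is an absolute constant $K$ such that, for all real $L$, all $U\geqslant0$ and all integers $1\leqslant\ell\leqslant N/10$,
\[
Nw(N,L,Y,U)\geqslant Nw(N+\ell,L,Y,0)-\e[\min\{U_1,\dots,U_\ell\}]-K\sigma\sqrt\ell .
\]
\end{theorem}
\begin{proof}
Put $k=N+\ell$ and $r=k-1+L/\sigma$, and let $T$ be large.

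\emph{Step 1: paths.} Choose initial values $D_{1-k},\dots,D_0$, independent of $\xi$, with $D_0=0$ and with gaps distributed as $k-1$ coordinates of $\nu$. Define $D_1,\dots,D_T$ by \eqref{Dexp}. Let $D'_{T+k},\dots,D'_{T+1}$ be an independent copy of the initial values, in this order, and continue to the left by
\[
D'_j=\max\{D'_{j+1},\,D'_{j+k}+r\}+\xi_j .
\]
Both sequences have stationary gaps.

A \emph{path} is an increasing sequence of integers with steps of length $1$ (short) or $k$ (long), in which only the first point is at most $0$ and only the last point exceeds $T$. Its \emph{value} is the sum of $D$ at the first point, $D'$ at the last point, $\xi_j$ at every other point $j$, and $r$ for every long step. For $1\leqslant j\leqslant T-k$, the largest value of a path that contains the step from $j$ to $j+k$ is
\[
V_j=D_j+r+D'_{j+k}.
\]

\emph{Step 2: nearly optimal paths.} Partition the integers into \emph{cells} of $\ell$ consecutive points. Fix a cell $B\subset[2k,T-2k]$. Let $p(y)$ be the probability that some path with a long step starting in $B$ has a value within $y$ of the optimum. We claim that
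\begin{equation}\label{near}
p(y)\leqslant K(\ell+y^2)/k,\qquad y\geqslant0.
\end{equation}

Let $J$ consist of $B$ and of $h=\lfloor k/5\rfloor$ points on either side of it, so that $|J|\leqslant k/2$. The event in question implies $\max_BV\geqslant\max_JV-y$. The variables $D_j$, $j\in J$, involve only the $\xi_i$ with $i\leqslant\max J$, and the variables $D'_{j+k}$, $j\in J$, involve only those with $i>\max J$. The two families are therefore independent. By Lemma~\ref{lem:density}, at the price of a constant factor we may replace $V$ on $J$ by the walk of Lemma~\ref{lem:walk}, with $\theta\geqslant1$.

Let $\Omega$ be the difference between the maximum and the minimum of this walk on $B$. Doob's inequality gives $\e[\Omega^2]\leqslant K\theta^2\ell$. If $\max_BV\geqslant\max_JV-y$, then each of the two walks that lead away from the ends of $B$ rises by at most $y+\Omega$ during $h$ steps. These walks and $\Omega$ are independent, so
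\[
p(y)\leqslant K\,\e\bigl[(1+(y+\Omega)/\theta)^2\bigr]/(h+1),
\]
and \eqref{near} follows.

\emph{Step 3: resampling.} Let $B^+$ be the union of $B$ and its two neighbouring cells. Let $O_B$ be the maximum of $|\sum_{j\in H}(\xi_j-1)|$ over the intervals $H\subset B^+$. By Doob's inequality $\e[O_B^4]\leqslant K\ell^2$. Let $A_B$ be the event that some optimal path has a long step starting in $B$. We claim that
\begin{equation}\label{osc}
\e[O_B\mathbf 1_{A_B}]\leqslant K\ell^{3/2}/k .
\end{equation}

Replace the $\xi_j$, $j\in B^+$, by independent copies, and let $\widetilde O_B$ be the new version of $O_B$. Since $|B^+|<k$, every path meets $B^+$ in an interval. The value of every path thus changes by at most $O_B+\widetilde O_B$. Choose $K_1$ such that $\p[\widetilde O_B\leqslant K_1\sqrt\ell]\geqslant1/2$. On the event $A_B\cap\{\widetilde O_B\leqslant K_1\sqrt\ell\}$, the resampled system has a path with a long step starting in $B$ whose value is within $2O_B+2K_1\sqrt\ell$ of the optimum. Now $\widetilde O_B$ is independent of the original system, and $O_B$ is independent of the resampled system. Hence
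\[
\tfrac12\,\e[O_B\mathbf 1_{A_B}]\leqslant\e\bigl[O_B\,p(2O_B+2K_1\sqrt\ell)\bigr]\leqslant\frac Kk\,\e\bigl[O_B(\ell+O_B^2)\bigr],
\]
which proves \eqref{osc}. By reflection, \eqref{osc} also holds for the event that some optimal path has a long step ending in $B$.

\emph{Step 4: moving the points.} Choose an optimal path without looking at $U$. Let $I$ be the set of end points of those of its long steps that lie within $\{1,\dots,T\}$. The boundary values of $D$ and $D'$ are nonpositive, so the value of the path is at most
\[
\sum_{j=1}^T\xi_j+\sum_{i\in I}\Bigl(r-\sum_{j=1}^{k-1}\xi_{i-j}\Bigr)+2|r| .
\]
Conversely, every $k$-separated subset of $\{k+1,\dots,T\}$ comes from a path whose value is given by this expression without the last term. Therefore
\begin{equation}\label{good}
\e\Bigl[\sum_{i\in I}\Bigl(L-\sum_{j=1}^{k-1}Y_{i-j}\Bigr)\Bigr]\geqslant Tw(k,L,Y,0)-o(T).
\end{equation}

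For $i\in I$ let $i^*$ minimise $U$ over $\{i-\ell+1,\dots,i\}$. The points $i^*$ form an $N$-separated set. In the problem that defines $w(N,L,Y,U)$, the weight of $i^*$ is
\[
\Bigl(L-\sum_{j=1}^{k-1}Y_{i-j}\Bigr)-U_{i^*}+\sum_{j=i-k+1}^{i^*-N}Y_j+\sum_{j=i^*}^{i-1}Y_j .
\]
The last two sums are at most $\sigma O_B$ in absolute value, where $B$ is the cell of $i-k$ and the cell of $i$, respectively. A cell contains at most one starting point and at most one end point of a long step. By \eqref{osc}, the expected total loss from these sums is at most $KT\sigma\sqrt\ell/k+o(T)$; the cells outside $[2k,T-2k]$ contribute a bounded amount. As $I$ is independent of $U$, the expected sum of the $U_{i^*}$ is at most $(T/k+1)\,\e[\min\{U_1,\dots,U_\ell\}]$. Combine these bounds with \eqref{good}, multiply by $N/T$ and let $T\to\infty$.
\end{proof}

\section{Deterministic pick times}\label{s:det}

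We now take $Y=0$ and $0<L\leqslant1$. Suppose first that $U$ is exponential with rate $\lambda$. The recursion belonging to $w(k,L,0,U)$ is
\[
W_n=\Bigl(L-U_n-\sum_{j=1}^{k-1}W_{n-j}\Bigr)^+ .
\]
Define the measure $\eta(dx)=\delta_0(dx)+\lambda e^{\lambda x}dx$ on $[0,\infty)$, so that $\eta[0,g]=e^{\lambda g}$. If the previous $k-1$ waiting times add up to $L-g$ with $g\geqslant0$, then $W_n$ has law $e^{-\lambda g}\eta$ on $[0,g]$. This is the conditional law of the last coordinate under the normalised restriction of $\eta^{\otimes k}$ to $\{x_1+\dots+x_k\leqslant L\}$. That law is exchangeable, so as in Section~\ref{s:exp} it is a stationary law for $k$ consecutive waiting times.

Put $d=k-1$ and integrate out one coordinate. The stationary law of $d$ consecutive waiting times turns out to be proportional to $\prod_{i=1}^d(\delta_0(dx_i)+\lambda\,dx_i)$ on $\{x_1+\dots+x_d\leqslant L\}$. The number $Q$ of positive ones among them thus satisfies
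\begin{equation}\label{Q}
p_j=\p[Q=j]\ \propto\ \binom dj\frac{(\lambda L)^j}{j!},\qquad 0\leqslant j\leqslant d .
\end{equation}
Given $Q=j$, the positive waiting times are uniform on a simplex, and their sum has mean $Lj/(j+1)$. Since $w(k,L,0,U)$ is the stationary mean of $W_n$, we have proved the identity in the following theorem.

\begin{theorem}\label{th:laguerre}
If $U$ is exponential with rate $\lambda$, $0<L\leqslant1$ and $d=k-1$, then
\[
d\,w(k,L,0,U)=L-L\,\e\Bigl[\frac1{Q+1}\Bigr],\qquad
\Bigl|d\,w(k,L,0,U)-L+\sqrt{\frac L{\lambda d}}\Bigr|\leqslant\frac{1+1/\lambda}d .
\]
\end{theorem}
\begin{proof}
Let $z=\lambda L$. By \eqref{Q}, $(j+1)^2p_{j+1}=z(d-j)p_j$. Summing over $j$ gives $\e[Q^2]\leqslant zd$, so $\e[Q]\leqslant\sqrt{zd}$. Dividing by $j+1$ before summing gives $\e[Q]=z\bigl((d+1)\e[1/(Q+1)]-1\bigr)$. From these two facts and Jensen's inequality,
\[
\frac1{\sqrt{zd}}-\frac1{zd}\leqslant\frac1{1+\sqrt{zd}}\leqslant\e\Bigl[\frac1{Q+1}\Bigr]\leqslant\frac1{\sqrt{zd}}+\frac1d .
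\]
Multiply by $L$.
\end{proof}

To pass to general rotation times we show that only the behaviour of $U$ near zero matters.

\begin{lemma}\label{lem:local}
Let $L\leqslant1$, $t>0$ and $1\leqslant\ell\leqslant k-2$. If $\p[U\leqslant x]\leqslant\p[U'\leqslant x]$ for $0\leqslant x\leqslant t$, then
\[
w(k,L,0,U)\leqslant w(k-\ell,L,0,U')+\p[U'>t]^\ell .
\]
\end{lemma}
\begin{proof}
Under the quantile coupling, $U_i\leqslant t$ implies $U'_i\leqslant U_i$. Take an optimal $k$-separated set for $U$, and drop its first point if that is smaller than $\ell$. Keep each point $i$ with $U_i\leqslant t$. Move every other point $i$ to some $j\in\{i-\ell+1,\dots,i\}$ with $U'_j\leqslant t$, and delete it if there is no such $j$. The new set is $(k-\ell)$-separated. A point that is kept or moved has at least its old weight when $U$ is replaced by $U'$. A deletion loses at most $1$, and the expected number of deletions is at most $T\,\p[U'>t]^\ell$.
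\end{proof}

\begin{theorem}\label{th:det}
If $U$ satisfies \eqref{ass}, then for all $N\geqslant2$ and $L\leqslant1$,
\[
\Bigl|Nw(N,L,0,U)-L^++\sqrt{\frac{L^+}{aN}}\Bigr|\leqslant KN^{-2/3}.
\]
\end{theorem}
\begin{proof}
We have $0\leqslant Nw(N,L,0,U)\leqslant L^+$, so we may assume that $L>0$ and that $N$ is large. Put $t=N^{-1/6}$ and $\ell=\lceil N^{1/3}\rceil$. Let $U^{\pm}$ be exponential with rates $\lambda_\pm=a\pm K_0t$. By \eqref{ass}, the constant $K_0$ can be chosen so that, for large $N$,
\[
\p[U^-\leqslant x]\leqslant\p[U\leqslant x]\leqslant\p[U^+\leqslant x],\qquad0\leqslant x\leqslant t.
\]
Two applications of Lemma~\ref{lem:local} give
\[
w(N+\ell,L,0,U^-)-e^{-\lambda_-t\ell}\leqslant w(N,L,0,U)\leqslant w(N-\ell,L,0,U^+)+e^{-\lambda_+t\ell}.
\]
Multiply by $N$. Since $t\ell\geqslant N^{1/6}$, the exponential terms are negligible. By Theorem~\ref{th:laguerre}, both bounds equal $L-\sqrt{L/(aN)}$ up to an error of at most $K(\ell/N+t/\sqrt N)\leqslant KN^{-2/3}$.
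\end{proof}

\section{General pick times}\label{s:general}

We reduce general pick times to those of Section~\ref{s:exp} by a theorem of Sakhanenko \cite{sakhanenko}; see also \cite{zaitsev}. It states that independent centred variables $Y_1,\dots,Y_N$ can be constructed together with independent centred normal variables $Z_1,\dots,Z_N$ of the same variances in such a way that
\begin{equation}\label{sak}
\e\Bigl[\max_{n\leqslant N}\Bigl|\sum_{j=1}^n(Y_j-Z_j)\Bigr|^3\Bigr]\leqslant K\sum_{j=1}^N\e[|Y_j|^3],
\end{equation}
with $K$ an absolute constant.

\begin{lemma}\label{lem:univ}
If $Y$ and $Y'$ are centred and have the same variance, then for all $L$ and $U$,
\[
N\bigl|w(N,L,Y,U)-w(N,L,Y',U)\bigr|\leqslant KN^{1/3}\bigl(\e[|Y|^3]^{1/3}+\e[|Y'|^3]^{1/3}\bigr).
\]
\end{lemma}
\begin{proof}
By the triangle inequality it suffices to compare $Y$ with a normal sequence $Z$. Partition the integers into blocks of length $N$, and use the coupling \eqref{sak} independently in each block. Let $\Delta_b$ be the maximum of $|\sum_{j\in H}(Y_j-Z_j)|$ over the intervals $H$ in block $b$. Then $\e[\Delta_b]\leqslant KN^{1/3}\e[|Y|^3]^{1/3}$. Replacing $Y$ by $Z$ changes the weight of a point in block $b$ by at most $\Delta_{b-1}+\Delta_b$. An $N$-separated set has at most one point in each block, so $w$ changes by at most $2\e[\Delta_b]/N$.
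\end{proof}

We can now prove the main result. For $a=1$, the quantity $\widehat C$ below is the right-hand side of \eqref{intro}. By \eqref{trivial}, the bound on the error is also a bound on the relative error.

\begin{theorem}\label{th:main}
Let the rotation times satisfy \eqref{ass}, and put
\[
\widehat C=\rho+\Psi\bigl(1-\rho,\sigma\sqrt N\bigr)-\sqrt{\frac{(1-\rho)^+}{aN}} .
\]
There is a constant $K$, depending only on the distribution of the rotation times, such that for every $N\geqslant2$ and every pick-time distribution with finite third moment,
\[
|C-\widehat C|\leqslant K\gamma\max\{1,\rho\}\,N^{-2/3}.
\]
\end{theorem}
\begin{proof}
Put $\varepsilon=\gamma\max\{1,\rho\}N^{-2/3}$ and $s=\sigma\sqrt N$. We shall use repeatedly that
\[
N^{-2/3}\leqslant\varepsilon,\qquad\sigma N^{1/3}\leqslant\gamma mN^{1/3}\leqslant\varepsilon .
\]
Since $0\leqslant C-\rho\leqslant1$ and $\Psi(1-\rho,s)\leqslant1+\gamma\rho$, we may assume that $N$ is large. Replacing $1-\rho$ by $L=1-\rho+m$ in the last two terms of $\widehat C$ changes them by at most $m+\sqrt{m/(aN)}\leqslant K\varepsilon$. By \eqref{Cw} it therefore suffices to prove that
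\begin{equation}\label{goal}
\Bigl|Nw(N,L,Y,U)-\Psi(L,s)+\sqrt{\frac{L^+}{aN}}\Bigr|\leqslant K\varepsilon .
\end{equation}
For $\sigma=0$ this is Theorem~\ref{th:det}. Let $\sigma>0$. As $\e[|P-m|^3]^{1/3}\leqslant2\gamma m$, Lemma~\ref{lem:univ} allows us to assume that $Y=\sigma(\xi-1)$, at the cost of an error $K\varepsilon$. Put $L_0=\varepsilon N^{1/3}$, and note that
\begin{equation}\label{L0}
s^2\leqslant\varepsilon L_0,\qquad\sqrt{L_0/N}\leqslant\varepsilon .
\end{equation}

Suppose first that $L\leqslant2L_0$. The square root in \eqref{goal} is then at most $K\varepsilon$. By Lemma~\ref{lem:basic} and Theorem~\ref{th:erlang}, $Nw(N,L,Y,U)\leqslant\Psi(L,s)+K\sigma$. For the lower bound take $\ell=\lceil N^{2/3}\rceil$. By \eqref{ass} we have $\p[U\leqslant x]\geqslant x/K$ on $[0,1]$, so $\e[\min\{U_1,\dots,U_\ell\}]\leqslant K/\ell$. Theorems~\ref{th:shift} and~\ref{th:erlang}, together with \eqref{Psibounds}, give
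\begin{align*}
Nw(N,L,Y,U)&\geqslant\frac N{N+\ell}\,\Psi(L,s)-K\Bigl(\frac1\ell+\sigma\sqrt\ell\Bigr)\\
&\geqslant\Psi(L,s)-\frac\ell N\,(2L_0+s)-K\varepsilon\geqslant\Psi(L,s)-K\varepsilon .
\end{align*}

Suppose next that $L>2L_0$. By \eqref{Psibounds} and \eqref{L0} we have $L\leqslant\Psi(L,s)\leqslant L+\varepsilon$ and $\Psi(L_0,s)\leqslant L_0+\varepsilon$. Lemma~\ref{lem:basic} and Theorem~\ref{th:det} give
\[
Nw(N,L,Y,U)\geqslant L-\sqrt{\frac L{aN}}-K\varepsilon .
\]
For the upper bound, split $L$ into $L_0$ and $L-L_0$ in Lemma~\ref{lem:basic}. Theorems~\ref{th:erlang} and~\ref{th:det} yield
\[
Nw(N,L,Y,U)\leqslant\Psi(L_0,s)+L-L_0-\sqrt{\frac{L-L_0}{aN}}+K\varepsilon\leqslant L-\sqrt{\frac L{aN}}+K\varepsilon,
\]
where the last step uses $\sqrt L-\sqrt{L-L_0}\leqslant\sqrt{L_0}$ and \eqref{L0}. So \eqref{goal} holds in both cases.
\end{proof}

The order of the error is attained already for exponential pick times, where no strong approximation is involved.

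\begin{theorem}\label{th:sharp}
Let the rotation times satisfy \eqref{ass}, and let the pick times be exponential with mean $1/N$. There is a $\kappa>0$ such that $C\leqslant\widehat C-\kappa N^{-2/3}$ for all large $N$.
\end{theorem}
\begin{proof}
Here $\rho=1$ and $L=\sigma=1/N$. By Theorem~\ref{th:erlang}, $\widehat C=1+Nw(N,L,Y,0)+O(1/N)$. It thus suffices to bound $w(N,L,Y,0)-w(N,L,Y,U)$ from below.

Put $X^0_i=L-\sum_{j=1}^{N-1}Y_{i-j}$, $J=\{1,\dots,N\}$ and $J^+=\{1-N,\dots,2N\}$. Let $E$ be the event that $X^0<0$ on $J^+\setminus J$ and $\max_JX^0>N^{-1/2}$. By Donsker's theorem, $\sqrt NX^0_{\lfloor Nt\rfloor}$ converges in law on $[-1,2]$ to $b(t-1)-b(t)$, where $b$ is a Brownian motion on $[-2,2]$ started at $0$. Every continuous function on $[-1,2]$ has this form for some continuous $b$ with $b(-2)=0$. Since Wiener measure has full support, there is a $q>0$ such that $\p[E]\geqslant2q$ for large $N$.

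Take an optimal set for the weights $X^0_i-U_i$. On $E$ it has no point in $J^+\setminus J$ and at most one point in $J$. Remove that point, if there is one, and insert the maximiser of $X^0$ on $J$. The set remains $N$-separated. We can do this simultaneously for all translates of $J$ by multiples of $3N$ for which the corresponding event occurs. Evaluating the new set with the weights $X^0_i$ gives
\[
w(N,L,Y,0)-w(N,L,Y,U)\geqslant\frac1{3N}\,\e\Bigl[\Bigl(\max_JX^0-\bigl(\max_J(X^0-U)\bigr)^+\Bigr)\mathbf 1_E\Bigr].
\]

Let $y=\delta N^{-2/3}$ with $0<\delta\leqslant1$. On $E$, the difference under the expectation is at least $y$, unless some $i\in J$ has $U_i<y$ and $X^0_i>\max_JX^0-y$. On $J$ the sequence $X^0$ has independent increments $Y_{i-N+1}-Y_i$, so it is a walk as in Lemma~\ref{lem:walk}, with $\theta=1/N$. Apply that lemma on both sides of $i$. The probability of the exceptional event is at most
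\[
\sum_{i=1}^NKy\,\frac{(1+Ny)^2}{\sqrt{i(N-i+1)}}\leqslant Ky(1+Ny)^2,
\]
which tends to $K\delta^3$ as $N\to\infty$. Fix $\delta$ so small that $K\delta^3<q$. Then for large $N$ we obtain $Nw(N,L,Y,0)-Nw(N,L,Y,U)\geqslant q\delta N^{-2/3}/3$.
\end{proof}

\section{The number of carousels}\label{s:number}

In this section \eqref{ass} is in force and the shape of the pick-time distribution is fixed. That is, $P/m$ has a given law, with coefficient of variation $c_P>0$ and finite third moment. Constants may now depend on this law. The utilisation of the picker is $\rho/C$, and the throughput of a single carousel is $1/C$.

\begin{corollary}\label{cor:regimes}
Let $N\to\infty$, with the load $\rho$ depending on $N$.
\begin{enumerate}
\item[(i)] If $N^{1/3}(1-\rho)\to\infty$, then $1-C\sim\sqrt{(1-\rho)/(aN)}$.
\item[(ii)] If $N^{1/3}(1-\rho)\to0$ and $N^{1/2}(1-\rho)\to\infty$, then $C-1\sim c_P^2/(N(1-\rho))$.
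\item[(iii)] If $N^{1/2}(\rho-1)\to\beta c_P$ for some real $\beta$, then the fraction of time that the picker is idle satisfies $1-\rho/C\sim c_P\,\psi(-\beta)/\sqrt N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} with $s=\sigma\sqrt N=c_P\rho/\sqrt N$. In case (i), \eqref{Psibounds} shows that $\rho+\Psi(1-\rho,s)=1+o(N^{-2/3})$, while the square root in $\widehat C$ is of larger order than $N^{-2/3}$. In the other two cases that square root is $o(N^{-2/3})$. For (ii) use $\psi(x)-x\sim1/x$ as $x\to\infty$, and for (iii) use the continuity of $\psi$.
\end{proof}

In case (i) even the leading correction to the cycle time involves the pick times only through their mean. This is a rigorous form, for many carousels, of the insensitivity observed in \cite{vaw}. Once the spare capacity $1-\rho$ is of smaller order than $N^{-1/3}$, the correction changes sign and is governed by $c_P$. It is then the distribution of the rotation times that drops out.

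\begin{remark}
Part (iii) holds for all rotation times in $[0,1]$ with $\e[\min\{U_1,\dots,U_\ell\}]=o(\ell^{-1/2})$. Indeed, take $\ell=\lfloor\delta N\rfloor$ in the first case of the proof of Theorem~\ref{th:main}. The error is at most $(K\sqrt\delta+o(1))/\sqrt N$, and $\delta$ is arbitrary.
\end{remark}

We turn to the question raised in \cite{lv}. Fix $0<\alpha<1$, and weigh the utilisation of the picker against the throughput per carousel by means of
\[
F(N)=(\rho/C)^\alpha(1/C)^{1-\alpha}=\rho^\alpha/C .
\]

\begin{corollary}\label{cor:rule}
As $m\to0$, every maximiser $N^*$ of $F$ satisfies
\[
N^*=\frac1m+\frac{\beta_\alpha c_P+o(1)}{\sqrt m},
\]
where $\beta_\alpha$ is the unique solution of $\psi'(-\beta)=1-\alpha$.
\end{corollary}
\begin{proof}
Write $N=1/m+\beta c_P/\sqrt m$. By Theorem~\ref{th:main}, uniformly for bounded $\beta$,
\begin{equation}\label{F}
\log F(N)=-c_P\sqrt m\,\bigl((1-\alpha)\beta+\psi(-\beta)\bigr)+O(m^{2/3}).
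\end{equation}
In particular, $F(N^*)\geqslant1-K\sqrt m$. Let $\rho$ be the load belonging to $N^*$. If $\rho\geqslant1$, then \eqref{trivial} gives $F(N^*)\leqslant\rho^{\alpha-1}$, so $\rho-1\leqslant K\sqrt m$. If $\rho<1$, then \eqref{trivial} gives $F(N^*)\leqslant\rho^\alpha/\e[R]$, so $N^*\geqslant1/(Km)$. Theorem~\ref{th:main} then yields $C\geqslant1-K\sqrt m$, and hence $1-\rho\leqslant K\sqrt m$.

The value of $\beta$ belonging to $N^*$ therefore stays bounded. The function $(1-\alpha)\beta+\psi(-\beta)$ is strictly convex with its minimum at $\beta_\alpha$, and the admissible values of $\beta$ have spacing $\sqrt m/c_P$. The claim now follows from \eqref{F}.
\end{proof}

For equal weights one finds $\beta_{1/2}\approx0.55$. Note that the leading term $1/m$ is set by the longest possible rotation, and not by the mean rotation time.

\section{Concluding remarks and further research}\label{s:conclusion}

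We have obtained the throughput of $N$ carousels for general pick times, up to a relative error of order $N^{-2/3}$, and have shown that this order is exact. The formula locates the load at which insensitivity ends and gives the best number of carousels to second order.

Theorem~\ref{th:main} is informative when $N$ is large. We have not computed the constant $K$, and for three or four carousels the theorem is no substitute for an exact solution. Nor does it give the distribution of the waiting time, which we found only in the two solvable cases. Another open problem is the coefficient of $N^{-2/3}$. It matters most when $1-\rho$ is of order $N^{-1/3}$, where both sources of randomness contribute equally. We expect it to be given there by a last-passage model with Brownian and Poisson weights. Finally, orders with several items make the pick and rotation times dependent, and this case is not covered by our arguments.

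\end{document}
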